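\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\w}{\omega}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\U}{\mathcal U}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On regular spaces whose closed subspaces are regular-closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A regular space is called {\em regular-closed} if it is closed in every regular space containing it as a subspace. An old problem of Banaschewski asks whether a regular space is compact provided that all its closed subspaces are regular-closed. Assuming $\diamondsuit$, we give a negative answer. Our counterexample is first countable, hereditarily separable and perfect. It follows that for first countable spaces, and also for perfect spaces, the problem is independent of ZFC.
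\end{abstract}
\maketitle

\section{Introduction}

Regular-closed spaces, and their Hausdorff counterparts called $H$-closed spaces, go back to Alexandroff and Urysohn~\cite{AU}. They are central to the theory of minimal topologies, see the surveys~\cite{BPS,PS}. An $H$-closed space need not be compact, but the difference disappears once closed subspaces are taken into account.

\begin{theorem}[Stone~\cite{St}, Kat\v{e}tov~\cite{Kat}]\label{Stone}
A Hausdorff space is compact if and only if all its closed subspaces are $H$-closed.
\end{theorem}

Non-compact regular-closed spaces were found much later, by Berri and Sorgenfrey~\cite{BS} and by Herrlich~\cite{Her}. These examples are glued from punctured products of ordinals. They contain non-compact closed Tychonoff subspaces, and such subspaces are never regular-closed. So they say nothing about the regular analogue of Theorem~\ref{Stone}, which is the subject of the following problem.

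\begin{problem}[Banaschewski~\cite{Ban}, see also~\cite{BPS}]\label{pB}
Let $X$ be a regular space all of whose closed subspaces are regular-closed. Is $X$ compact?
\end{problem}

A space satisfying the assumption of Problem~\ref{pB} will be called a {\em Banaschewski space}.

In Theorem~\ref{main} we use Jensen's principle $\diamondsuit$ to construct a non-compact Banaschewski space. The example is first countable, hereditarily separable and perfect (that is, its open sets are $F_\sigma$). An affirmative answer to Problem~\ref{pB} is asserted in~\cite{JN}. Our result shows that this assertion is not provable in ZFC, if ZFC is consistent. In Theorem~\ref{indep} we conclude that Problem~\ref{pB} is independent of ZFC both for first countable and for perfect spaces. Thus an additional axiom is necessary for an example like ours. We do not decide whether some other counterexample exists in ZFC, see Problem~\ref{pZFC}.

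Our approach comes from the work of Bardyla and Zdomskyy~\cite{BZ} on countably compact spaces without non-constant continuous real-valued functions. They first apply the Jones machine~\cite{J}, which glues a chain of non-normal spaces so that its limit points cannot be separated by a real-valued function. Then they add the missing limit points, either as closed ultrafilters or by a recursion in the style of Ostaszewski~\cite{Ost} which preserves regularity and first countability. For Problem~\ref{pB} one chain is not enough, because every non-compact closed subspace needs a chain of its own. We therefore run the Jones machine at each step of the recursion. The closed ultrafilters at which the chains start are carried along as points of an auxiliary compact non-Hausdorff space. The use of $\diamondsuit$ to make every closed set a full preimage of a set from a countable stage is due to Ostaszewski~\cite{Ost} and Fedorchuk~\cite{Fed}.

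Regular spaces are $T_1$ throughout, whereas compact spaces need not satisfy any separation axiom. Neighborhoods need not be open. For undefined terminology we refer to~\cite{Eng,Kun}.

\section{A Jones-type extension}\label{ext}

In this section we describe one step of the recursion. A point $z$ of a space is called {\em closed} if the set $\{z\}$ is closed, and {\em regular} if the closed neighborhoods of $z$ form a neighborhood base at $z$.

Let $S$ be the linearly ordered set $\w\cup\{\infty\}$ with the topology generated by the intervals $[0,n]$ and $[n,\infty]$, where $n\in\w$ is odd. This is the Khalimsky half-line~\cite{KKM} with a point at infinity. The space $S$ is compact and second countable. The even numbers and $\infty$ are closed points, the sequence $(n)_{n\in\w}$ converges to $\infty$, and
$$\cl_S\{n\}=\{n-1,n,n+1\}\qquad\hbox{for every odd }n.$$
One may think of $S$ as the skeleton of a Jones chain. The odd numbers stand for the non-normal spaces, and the even ones for the closed sets along which they are glued. Maps into $S$ will serve as a substitute for Urysohn functions.

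\begin{lemma}\label{bump}
Let $a$ be a regular point of a space $K$, $N$ a neighborhood of $a$, and $m\in\w$. Then there is a continuous map $g:K\to S$ such that $g(a)=m$ and $g$ vanishes outside $N$.
\end{lemma}

\begin{proof}
Choose neighborhoods $N\supset N_1\supset\dots\supset N_m$ of $a$ such that $N_i$ is open for odd $i$ and closed for even $i$. Put $g(z)=|\{i\mid z\in N_i\}|$. The set $g^{-1}([i,\infty])$ equals $N_i$ if $1\leq i\leq m$ and is empty if $m<i<\w$. Hence the preimages of all subbasic sets are open.
\end{proof}

By a {\em marked space} we mean a compact second countable space whose points are divided into three classes, called {\em real points}, {\em ends} and {\em links}, in such a way that
\begin{itemize}
\item there are only countably many ends and links;
\item all real points and all ends are closed;
\item all real points are regular.
\end{itemize}

For the rest of this section fix a marked space $K$, an end $e\in K$, and a countable family $\mathcal P$ of sets of real points of $K$. We shall define a marked space $K'=J(K,e,\mathcal P)$ by replacing $e$ with a copy of $S$.

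Let $\mathcal B$ be a countable base of $K$ and $\{O_n\mid n\in\w\}$ a decreasing open base at $e$. A {\em task} is a quadruple $(P,t,B,m)$, where $P\in\mathcal P$, $t\in\cl_K P$ is an end or a link, $t\in B\in\mathcal B$, and $m\in\w$. There are countably many tasks, and we label them by distinct elements of $\w$. By induction on $n\in\w$ we define closed sets $C_n,D_n\subset K$, an open set $W_n\subset K$, and a continuous map $g_n:K\to S$ vanishing outside $C_n$, such that
\begin{equation}\label{eq1}
C_n\subset W_n\subset D_n\subset K\setminus\{e\}\qquad\hbox{and}\qquad W_n\subset O_n\setminus\bigcup_{i<n}D_i.
\end{equation}
At step $n$ we distinguish three cases.

1. The number $n$ labels a task $(P,e,B,m)$. The set $B\cap O_n\setminus\bigcup_{i<n}D_i$ is an open neighborhood of $e$, so it contains a point $a_n\in P$. This point is real, hence regular and distinct from $e$. Choose a closed neighborhood $D_n$ of $a_n$ inside the open set $O_n\setminus(\{e\}\cup\bigcup_{i<n}D_i)$. Let $W_n$ be the interior of $D_n$ and $C_n\subset W_n$ a closed neighborhood of $a_n$. Lemma~\ref{bump} yields a map $g_n$ with $g_n(a_n)=m$.

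2. The number $n$ labels a task $(P,t,B,m)$ such that $t\neq e$ and $t\notin\bigcup_{i<n}C_i$. Pick $a_n\in P\cap B\setminus\bigcup_{i<n}C_i$ and put $D_n=\{a_n\}$, $C_n=W_n=\emptyset$, and $g_n=0$.

3. In all other situations put $C_n=W_n=D_n=\emptyset$ and $g_n=0$.

By (\ref{eq1}), the sets $W_n$ are pairwise disjoint. Put
$$C=\bigcup_{n\in\w}C_n\qquad\hbox{and}\qquad G=K\setminus(C\cup\{e\}).$$
Condition (\ref{eq1}) also implies that every point $a_n$ chosen in case 2 belongs to $G$.

Let $K'$ be the disjoint union of $K\setminus\{e\}$ and $S$. We identify $e$ with $0\in S$, so that $K\subset K'$ as sets. Note that $K'$ is the disjoint union of $G$, $C$ and $S$. Let $\pi:K'\to K$ send $S$ to $e$ and fix all other points. Define $g:K'\to S$ by
$$g(z)=\begin{cases}0&\hbox{if }z\in G,\\ g_n(z)&\hbox{if }z\in C_n,\\ z&\hbox{if }z\in S.\end{cases}$$
We endow $K'$ with the topology generated by the subbase
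$$\{\pi^{-1}(O)\mid O\hbox{ is open in }K\}\cup\{g^{-1}(U)\mid U\hbox{ is open in }S\}\cup\{G\}.$$
The maps $\pi$ and $g$ are continuous, and $S$ is a subspace of $K'$. The points of $K$ keep their classes. Among the new points, the even numbers are ends, the odd numbers are links, and $\infty$ is a real point.

\begin{lemma}\label{local}
The following assertions hold.
\begin{itemize}
\item[$(i)$] Let $z$ be a real point of $K$ or a point of $C$. Then the sets $\pi^{-1}(O)$, where $O$ is a neighborhood of $z$ in $K$, form a neighborhood base at $z$ in $K'$.
\item[$(ii)$] Let $z\in K\setminus C$. Then each neighborhood of $z$ in $K'$ contains $O\cap G$ for some neighborhood $O$ of $z$ in $K$.
\item[$(iii)$] For every $k\in\w$ the set $F_k=S\cup\bigcup_{n\geq k}C_n$ is closed in $K'$, it is contained in $\pi^{-1}(O_k)$, and its interior contains $S\setminus\{0\}$.
\end{itemize}
\end{lemma}

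\begin{proof}
$(i)$ The point $z$ has an open neighborhood $N\subset K\setminus\{e\}$ in $K$ which meets only finitely many sets $C_n$. Indeed, if $z\in C_n$, take $N=W_n$. If $z$ is real, take the interior of a closed neighborhood of $z$ missing $e$; this neighborhood is disjoint from some $O_k$, and hence from all $C_n$ with $n\geq k$.

The set $G\cap N$ is open in $K$. Thus $N$ is covered by the open subsets $G\cap N$ and $W_n\cap N$ of $K$, on which $g$ coincides with $0$ and $g_n$, respectively. So $g\uhr N$ is continuous in the topology of $K$. It follows that $K$ and $K'$ induce the same topology on $N=\pi^{-1}(N)$, and this set is open in both spaces.

$(ii)$ Since $g(z)=0$ and $g$ vanishes on $G$, a subbasic set containing $z$ either contains $G$ or has the form $\pi^{-1}(O)$ with $z\in O$.

$(iii)$ We have $K'\setminus F_k=G\cup\bigcup_{n<k}W_n$, which is open. The inclusion $F_k\subset\pi^{-1}(O_k)$ follows from (\ref{eq1}). The set $g^{-1}([1,\infty])\setminus\bigcup_{n<k}C_n$ is open, contains $S\setminus\{0\}$, and is contained in $F_k$.
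\end{proof}

The map $\pi$ need not be closed, so compactness will not pass to inverse limits automatically. The next lemma is designed for that purpose.

\begin{lemma}\label{ultra}
Let $\U$ be an ultrafilter on $K'$. Let $\Lambda'$ be the set of limits of $\U$ in $K'$, and $\Lambda$ the set of limits of $\pi(\U)$ in $K$. Then $\Lambda\subset\Lambda'$ or $\emptyset\neq\Lambda'\subset S$.
\end{lemma}

\begin{proof}
Suppose first that $\U$ contains $G$ or one of the sets $C_n$, and let $z\in\Lambda$. If $z\in C$, then $z\in\Lambda'$ by Lemma~\ref{local}$(i)$. If $z\notin C$, then no $C_n$ belongs to $\U$, because these sets are closed in $K$. So $G\in\U$, and $O\cap G=\pi^{-1}(O)\cap G\in\U$ for every neighborhood $O$ of $z$ in $K$. By Lemma~\ref{local}$(ii)$, $z\in\Lambda'$.

Otherwise all the closed sets $F_k$ belong to $\U$. Hence $\Lambda'\subset\bigcap_{k\in\w}F_k=S$, and $\pi^{-1}(O_k)\in\U$ for all $k$. Let $s$ be a limit of $g(\U)$ in the compact space $S$. Every subbasic subset of $K'$ containing $s$ belongs to $\U$, so $s\in\Lambda'$.
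\end{proof}

\begin{lemma}\label{marked}
$K'$ is a marked space.
\end{lemma}

\begin{proof}
Lemma~\ref{ultra} and the compactness of $K$ imply that $K'$ is compact. Clearly, $K'$ is second countable and has countably many ends and links. Since $\{z\}=\pi^{-1}(z)$ for $z\in K\setminus\{e\}$ and $\{s\}=\pi^{-1}(e)\cap g^{-1}(s)$ for $s\in S$, the real points and the ends of $K'$ are closed. The real points of $K$ are regular in $K'$ by Lemma~\ref{local}$(i)$. Finally, Lemma~\ref{local}$(iii)$ shows that the closed sets $F_k\cap g^{-1}([2k,\infty])$, $k\geq1$, form a neighborhood base at $\infty$.
\end{proof}

\begin{lemma}\label{closure}
The following assertions hold.
\begin{itemize}
\item[$(i)$] If $y,z\in K$ and $y\in\cl_K\{z\}$, then $y\in\cl_{K'}\{z\}$.
\item[$(ii)$] $\cl_{K'}P=\pi^{-1}(\cl_KP)$ for every $P\in\mathcal P$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ We may assume that $y\neq z$. Then $z\neq e$, as $e$ is closed. If $y\in C$, apply Lemma~\ref{local}$(i)$. If $y\notin C$, then $z\notin C$, because the sets $C_n$ are closed. So $z\in G$ and Lemma~\ref{local}$(ii)$ applies.

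$(ii)$ The continuity of $\pi$ gives $\cl_{K'}P\subset\pi^{-1}(\cl_KP)$. Conversely, let $z\in K'$ and $\pi(z)\in\cl_KP$. If $z$ is a real point of $K$ or $z\in C$, then $z\in\cl_{K'}P$ by Lemma~\ref{local}$(i)$.

Suppose that $z\in G$ is an end or a link. Whenever $z\in B\in\mathcal B$, the task $(P,z,B,0)$ was treated in case 2, which produced a point of $P\cap B\cap G$. By Lemma~\ref{local}$(ii)$, $z\in\cl_{K'}P$.

It remains to consider $z\in S$. In this case $e\in\cl_KP$. Let $m\in\w$ and $e\in B\in\mathcal B$. The task $(P,e,B,m)$ produced a point $a_n\in P\cap B$ with $g(a_n)=m$. The sets $\pi^{-1}(B)\cap g^{-1}(U)$, where $e\in B\in\mathcal B$ and $U$ is a neighborhood of $m$ in $S$, form a neighborhood base at $m$ in $K'$. Hence $m\in\cl_{K'}P$. Since $\w$ is dense in $S$, we obtain $S\subset\cl_{K'}P$.
\end{proof}

\section{A non-compact Banaschewski space}\label{ex}

Throughout this section we assume $\diamondsuit$. Let $T$ be the set of all functions $z:\w_1\to S$ whose support $\supp z=\{\alpha\mid z(\alpha)\neq0\}$ is countable. By $\mathbf 0$ we denote the zero function. For $z\in T$ and $\alpha\leq\w_1$, let $z\uhr\alpha\in T$ be the function which agrees with $z$ below $\alpha$ and vanishes elsewhere. We divide $T$ into three classes. A function $z$ is
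\begin{itemize}
\item an {\em end} if $z=\mathbf 0$, or $\supp z$ is finite and the last non-zero value of $z$ is an even number;
\item a {\em link} if $\supp z$ is finite and non-empty and the last non-zero value of $z$ is an odd number;
\item a {\em real point} otherwise.
\end{itemize}

Since $\diamondsuit$ implies CH, we can write $T=\{t_\xi\mid\xi<\w_1\}$. By $\diamondsuit$, there are sets $A_\alpha\subset\{t_\xi\mid\xi<\alpha\}$, $\alpha<\w_1$, such that for every $A\subset T$ the set
$$\big\{\alpha<\w_1\mid A\cap\{t_\xi\mid\xi<\alpha\}=A_\alpha\big\}$$
is stationary. Also fix a sequence $(u_\alpha)_{\alpha<\w_1}$ of ends in which every end occurs uncountably many times.

For $\beta\leq\w_1$ we recursively define a space $K_\beta$ whose underlying set consists of elements of $T$ with support contained in $\beta$. Once $K_\alpha$ is defined for some $\alpha<\w_1$, let $X_\alpha$ be the set of its real points and put $P_\alpha=A_\alpha\cap X_\alpha$.

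$\bullet$ Let $K_0=\{\mathbf 0\}$.

$\bullet$ Suppose that $K_\alpha$ is a marked space. Put $e_\alpha=u_\alpha$ if $u_\alpha\in K_\alpha$, and $e_\alpha=\mathbf 0$ otherwise. For $s\in S$ let $r_\alpha(s)$ be the function which takes the value $s$ at $\alpha$ and agrees with $e_\alpha$ elsewhere. Put
$$K_{\alpha+1}=J(K_\alpha,e_\alpha,\{P_\gamma\mid\gamma\leq\alpha\}),$$
where each $s\in S$ is identified with $r_\alpha(s)$. Then the classes of the new points agree with those in $T$, and the map $\pi$ of Section~\ref{ext} becomes $z\mapsto z\uhr\alpha$.

$\bullet$ For a limit ordinal $\delta\leq\w_1$ let
$$K_\delta=\{z\in T\mid\supp z\subset\delta\hbox{ and }z\uhr\alpha\in K_\alpha\hbox{ for all }\alpha<\delta\}.$$
A base of $K_\delta$ consists of the sets $\{z\in K_\delta\mid z\uhr\alpha\in O\}$, where $\alpha<\delta$ and $O$ is open in $K_\alpha$.

By induction, for $\alpha\leq\beta$ we have $K_\alpha\subset K_\beta$ as sets, and the map
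$$\pi^\beta_\alpha:K_\beta\to K_\alpha,\qquad \pi^\beta_\alpha(z)=z\uhr\alpha,$$
is continuous. If $z\in K_\beta$ and $\gamma\in\supp z$, then $z\uhr(\gamma+1)\in K_{\gamma+1}\setminus K_\gamma$, and therefore
\begin{equation}\label{eq2}
z\uhr\gamma=e_\gamma\qquad\hbox{and}\qquad z\uhr(\gamma+1)=r_\gamma(z(\gamma)).
\end{equation}
Applying this to the least $\gamma\geq\alpha$ in $\supp z$, if there is one, we see that
\begin{equation}\label{eq3}
\hbox{for all }z\in K_\beta\hbox{ and }\alpha\leq\beta,\hbox{ either }z\uhr\alpha=z\hbox{ or }z\uhr\alpha\hbox{ is an end}.
\end{equation}
The next lemma shows, in particular, that the recursion can always be continued.

\begin{lemma}\label{ind}
Let $\alpha\leq\beta\leq\w_1$ and $\alpha<\w_1$.
\begin{itemize}
\item[$(i)$] $K_\beta$ is compact, its real points and ends are closed, and its real points are regular. If $\beta<\w_1$, then $K_\beta$ is a marked space.
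\item[$(ii)$] If $x\in X_\alpha$, then the sets $(\pi^\beta_\alpha)^{-1}(O)$, where $O$ is a neighborhood of $x$ in $K_\alpha$, form a neighborhood base at $x$ in $K_\beta$.
\item[$(iii)$] If $y,z\in K_\alpha$ and $y\in\cl_{K_\alpha}\{z\}$, then $y\in\cl_{K_\beta}\{z\}$.
\item[$(iv)$] $\cl_{K_\beta}P_\alpha=(\pi^\beta_\alpha)^{-1}(\cl_{K_\alpha}P_\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction on $\beta$. The case $\beta=0$ is trivial, and the successor step follows from Lemmas~\ref{local}$(i)$, \ref{marked} and~\ref{closure}. Let $\beta=\delta$ be a limit ordinal. Items $(ii)$--$(iv)$ are trivial for $\alpha=\delta$. For $\alpha<\delta$, the sets $(\pi^\delta_\gamma)^{-1}(O)$ with $\alpha\leq\gamma<\delta$ and $O$ open in $K_\gamma$ form a base of $K_\delta$, and $\pi^\delta_\gamma$ fixes all points of $K_\alpha$. So $(ii)$--$(iv)$ for $\delta$ follow from the same items for these $\gamma$. It remains to prove $(i)$.

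\begin{claim}
The space $K_\delta$ is compact.
\end{claim}

\begin{proof}
Let $\U$ be an ultrafilter on $K_\delta$. For $\alpha\leq\delta$ let $\Lambda_\alpha$ be the set of limits of $\pi^\delta_\alpha(\U)$ in $K_\alpha$. By continuity, $\pi^\gamma_\alpha(\Lambda_\gamma)\subset\Lambda_\alpha$ for $\alpha\leq\gamma\leq\delta$. If $\gamma\leq\delta$ is a limit ordinal, $z\in K_\gamma$, and $z\uhr\alpha\in\Lambda_\alpha$ for cofinally many $\alpha<\gamma$, then $z\in\Lambda_\gamma$. Put
$$I=\{\alpha<\delta\mid\Lambda_\alpha\not\subset\Lambda_{\alpha+1}\}.$$

Suppose that $I\subset\eta$ for some $\eta<\delta$. Since $K_\eta$ is compact, there is $z\in\Lambda_\eta$. By induction, $z\in\Lambda_\gamma$ whenever $\eta\leq\gamma\leq\delta$. In particular, $\U$ converges to $z$.

Now suppose that $I$ is cofinal in $\delta$. By Lemma~\ref{ultra}, for each $\alpha\in I$ the set $\Lambda_{\alpha+1}$ is non-empty and contained in $r_\alpha(S)$. Hence $e_\alpha\in\Lambda_\alpha$. If $\alpha<\gamma$ are in $I$, then $e_\gamma\uhr(\alpha+1)\in\Lambda_{\alpha+1}$, and so $e_\gamma\uhr\alpha=e_\alpha$. Thus there is a function $z:\w_1\to S$ which vanishes outside $\delta$ and agrees with $e_\alpha$ below $\alpha$ for each $\alpha\in I$. Its support meets every $\alpha<\delta$ in a finite set, so it is countable. Therefore $z\in K_\delta$ and $z\in\Lambda_\delta$.
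\end{proof}

Let $z\in K_\delta$ be a real point or an end. By (\ref{eq3}), $z\uhr\alpha$ is a closed point of $K_\alpha$ for every $\alpha<\delta$. Hence $\{z\}=\bigcap_{\alpha<\delta}(\pi^\delta_\alpha)^{-1}(z\uhr\alpha)$ is closed.

Let $x\in K_\delta$ be a real point. If $\supp x$ is bounded in $\delta$, then $x\in X_\alpha$ for some $\alpha<\delta$, and $x$ is regular in $K_\delta$ by $(ii)$. Otherwise every neighborhood of $x$ contains a set $(\pi^\delta_\gamma)^{-1}(O)$, where $\gamma\in\supp x$ and $O$ is a neighborhood of $x\uhr\gamma$ in $K_\gamma$. By (\ref{eq2}), $x\uhr\gamma=e_\gamma$ and $x\uhr(\gamma+1)\in r_\gamma(S\setminus\{0\})$. Lemma~\ref{local}$(iii)$ gives a closed neighborhood $F$ of $x\uhr(\gamma+1)$ in $K_{\gamma+1}$ such that $F\subset(\pi^{\gamma+1}_\gamma)^{-1}(O)$. Then $(\pi^\delta_{\gamma+1})^{-1}(F)$ is a closed neighborhood of $x$ contained in $(\pi^\delta_\gamma)^{-1}(O)$. So $x$ is regular.

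Finally, if $\delta<\w_1$, then $K_\delta$ is second countable. It has only countably many ends and links, because their supports are finite subsets of $\delta$.
\end{proof}

From now on we write $K=K_{\w_1}$ and $\pi_\alpha=\pi^{\w_1}_\alpha$. As a set, $K=\bigcup_{\alpha<\w_1}K_\alpha$. Let $X$ be the subspace of $K$ consisting of all real points. An ordinal $\beta<\w_1$ is called a {\em stage} of an end $e\in K$ if $e_\beta=e$. By the choice of $(u_\alpha)_{\alpha<\w_1}$, every end of $K$ has uncountably many stages.

\begin{corollary}\label{ray}
Let $\beta<\w_1$.
\begin{itemize}
\item[$(i)$] If $n$ is odd, then the ends $r_\beta(n-1)$ and $r_\beta(n+1)$ belong to $\cl_K\{r_\beta(n)\}$.
\item[$(ii)$] The sequence $(r_\beta(n))_{n\in\w}$ converges in $K$ to the point $r_\beta(\infty)\in X$.
\end{itemize}
Moreover, the closure of every link of $K$ contains an end.
\end{corollary}

\begin{proof}
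The map $r_\beta$ is an embedding of $S$ into $K_{\beta+1}$. So $(i)$ follows from Lemma~\ref{ind}$(iii)$, and $(ii)$ follows from Lemma~\ref{ind}$(ii)$. By (\ref{eq2}), every link $z\in K$ equals $r_\gamma(n)$, where $\gamma=\max\supp z$ and $n=z(\gamma)$ is odd.
\end{proof}

\begin{lemma}\label{sat}
For every $A\subset X$ there is $\alpha<\w_1$ such that $P_\alpha\subset A$ and
$$\cl_KA=\cl_KP_\alpha=\pi_\alpha^{-1}(\cl_{K_\alpha}P_\alpha).$$
\end{lemma}

\begin{proof}
For each $\gamma<\w_1$ fix a countable base $\mathcal B_\gamma$ of $K_\gamma$. Choose $h(\gamma)<\w_1$ so that whenever $B\in\mathcal B_\gamma$ and the set $A\cap\pi_\gamma^{-1}(B)$ is non-empty, it contains a point $t_\xi\in K_{h(\gamma)}$ with $\xi<h(\gamma)$. The countable limit ordinals closed under $h$ form a club. So one of them, say $\alpha$, satisfies $A_\alpha=A\cap\{t_\xi\mid\xi<\alpha\}$. In particular, $P_\alpha\subset A$.

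Let $a\in A$. Every neighborhood of $a\uhr\alpha$ in $K_\alpha$ contains a set $(\pi^\alpha_\gamma)^{-1}(B)$, where $\gamma<\alpha$ and $a\uhr\gamma\in B\in\mathcal B_\gamma$. By the choice of $h(\gamma)<\alpha$, this set meets $A_\alpha\cap X_\alpha=P_\alpha$. Thus $a\uhr\alpha\in\cl_{K_\alpha}P_\alpha$. Using Lemma~\ref{ind}$(iv)$, we get
$$A\subset\pi_\alpha^{-1}(\cl_{K_\alpha}P_\alpha)=\cl_KP_\alpha\subset\cl_KA,$$
and the required equalities follow.
\end{proof}

\begin{corollary}\label{tail}
Let $e\in K$ be an end.
\begin{itemize}
\item[$(i)$] If $A\subset X$ and $e\in\cl_KA$, then $r_\beta(S)\subset\cl_KA$ for all sufficiently large stages $\beta$ of $e$.
\item[$(ii)$] If $A,B$ are closed subsets of $X$ and $e\in\cl_KA\cap\cl_KB$, then $A\cap B\neq\emptyset$.
\end{itemize}
\end{corollary}

\begin{proof}
$(i)$ Take $\alpha$ as in Lemma~\ref{sat}. If $\beta\geq\alpha$ is a stage of $e$, then $r_\beta(s)\uhr\alpha=e\uhr\alpha$ for all $s\in S$.

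$(ii)$ By $(i)$, for a sufficiently large stage $\beta$ of $e$ the point $r_\beta(\infty)$ belongs to $X\cap\cl_KA\cap\cl_KB=A\cap B$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
$(\diamondsuit)$ There exists a non-compact regular space $X$ such that $f(F)$ is closed in $Y$ whenever $F$ is a closed subspace of $X$ and $f:F\to Y$ is a continuous map to a regular space $Y$. In particular, $X$ is a non-compact Banaschewski space. Moreover, $X$ is first countable, hereditarily separable and perfect.
\end{theorem}

\begin{proof}
We show that the space $X$ constructed above is as required. It is regular by Lemma~\ref{ind}$(i)$ and first countable by Lemma~\ref{ind}$(ii)$. It is hereditarily separable by Lemma~\ref{sat}, since the sets $P_\alpha$ are countable.

{\bf Step 1}. {\em The space $X$ is not compact.} A basic neighborhood $\pi_\alpha^{-1}(O)$ of the end $\mathbf 0$ contains the point $r_\beta(\infty)\in X$ for every stage $\beta\geq\alpha$ of $\mathbf 0$. So $\mathbf 0\in\cl_KX$. On the other hand, $\mathbf 0$ is a closed point and the points of $X$ are regular in $K$. Hence every $x\in X$ has a closed neighborhood in $K$ which misses $\mathbf 0$. Finitely many of these neighborhoods cannot cover $X$.

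{\bf Step 2}. {\em The space $X$ is perfect.} Let $F$ be closed in $X$. By Lemma~\ref{sat}, there are $\alpha<\w_1$ and an open set $O\subset K_\alpha$ such that $X\setminus F=X\cap\pi_\alpha^{-1}(O)$. The real points of $K_\alpha$ are regular, its ends are closed and countable in number, and $K_\alpha$ is second countable. Therefore there are closed subsets $H_n\subset O$ of $K_\alpha$, $n\in\w$, which cover all real points and ends of $O$. By (\ref{eq3}), $x\uhr\alpha$ is not a link for any $x\in X$. Hence $X\setminus F=\bigcup_{n\in\w}(X\cap\pi_\alpha^{-1}(H_n))$.

{\bf Step 3}. {\em Continuous images of closed sets are closed.} Let $F$ be closed in $X$, let $f:F\to Y$ be a continuous map to a regular space, and let $y\in\cl_Yf(F)$. Put
$$\mathcal R=\{f^{-1}(V)\mid V\hbox{ is an open neighborhood of }y\}\qquad\hbox{and}\qquad Z=\bigcap_{R\in\mathcal R}\cl_KR.$$
The family $\mathcal R$ consists of non-empty open subsets of $F$ and is closed under finite intersections. Since $K$ is compact, the closed set $Z$ is non-empty. The regularity of $Y$ implies that
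\begin{equation}\label{eq4}
\hbox{for every }R\in\mathcal R\hbox{ there is }R'\in\mathcal R\hbox{ such that }\cl_XR'\subset R.
\end{equation}
Consequently $Z\cap X\subset\bigcap\mathcal R=f^{-1}(y)$. So it suffices to show that $Z$ contains a real point.

\begin{claim}
If $d\in Z$ is an end and $R\in\mathcal R$, then $d\notin\cl_K(F\setminus R)$.
\end{claim}

\begin{proof}
Take $R'$ as in (\ref{eq4}). The sets $\cl_XR'$ and $F\setminus R$ are disjoint and closed in $X$, and $d\in\cl_KR'$. It remains to apply Corollary~\ref{tail}$(ii)$.
\end{proof}

We may assume that $Z$ contains an end or a link. Since $Z$ is closed, in either case it contains an end $e$ by Corollary~\ref{ray}. As $e\in\cl_KF$, Corollary~\ref{tail}$(i)$ gives a stage $\beta$ of $e$ such that $r_\beta(S)\subset\cl_KF$.

We prove by induction that $r_\beta(2n)\in Z$ for all $n\in\w$. First, $r_\beta(0)=e\in Z$. Assume that $r_\beta(2n)\in Z$ and fix $R\in\mathcal R$. We have
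$$r_\beta(2n+1)\in\cl_KF=\cl_KR\cup\cl_K(F\setminus R).$$
If $r_\beta(2n+1)$ belonged to $\cl_K(F\setminus R)$, then so would the end $r_\beta(2n)$, by Corollary~\ref{ray}$(i)$. This contradicts the Claim. Therefore $r_\beta(2n+1)\in\cl_KR$, and Corollary~\ref{ray}$(i)$ yields $r_\beta(2n+2)\in\cl_KR$. Since $R$ was arbitrary, $r_\beta(2n+2)\in Z$.

By Corollary~\ref{ray}$(ii)$, the closed set $Z$ contains the real point $r_\beta(\infty)$. Thus $y\in f(F)$, and $f(F)$ is closed in $Y$. Applying this to embeddings, we see that every closed subspace of $X$ is regular-closed.
\end{proof}

A regular space is called {\em minimal regular} if it admits no strictly coarser regular topology. Theorem~\ref{main} shows that every continuous bijection from a closed subspace of $X$ onto a regular space is a closed map. So the answer to Problem~\ref{pB} stays negative under a stronger assumption on the closed subspaces.

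\begin{corollary}
$(\diamondsuit)$ There exists a non-compact regular space all of whose closed subspaces are minimal regular.
\end{corollary}

\section{Around the problem of Banaschewski}

In this section we show that Theorem~\ref{main} cannot be proved in ZFC. We start with a standard observation.

\begin{proposition}\label{easy}
Every closed Tychonoff subspace of a Banaschewski space is compact. In particular, Banaschewski spaces are countably compact.
\end{proposition}

\begin{proof}
A regular-closed Tychonoff space is closed in its Stone--\v{C}ech compactification, hence compact. It follows that a Banaschewski space has no infinite closed discrete subsets.
\end{proof}

We shall use two known consistency results. Eisworth and Nyikos~\cite{EN} constructed a model of ZFC+CH in which every first countable countably compact regular space is compact or contains a homeomorphic copy of $\w_1$. The same dichotomy had been derived from PFA by Balogh~\cite{Bal}. Weiss~\cite{W} proved that under MA$+\neg$CH every countably compact perfect regular space is compact.

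\begin{theorem}\label{indep}
Each of the following statements is independent of ZFC.
\begin{itemize}
\item[$(i)$] Every first countable Banaschewski space is compact.
\item[$(ii)$] Every perfect Banaschewski space is compact.
\end{itemize}
Statement $(i)$ is also independent of ZFC+CH.
\end{theorem}

\begin{proof}
The principle $\diamondsuit$ is consistent with ZFC and implies CH. By Theorem~\ref{main}, it refutes both statements.

A countably compact subspace of a first countable Hausdorff space is closed. So a copy of $\w_1$ in a first countable Banaschewski space would be a closed non-compact Tychonoff subspace, contrary to Proposition~\ref{easy}. Since Banaschewski spaces are countably compact, $(i)$ holds in the model of Eisworth and Nyikos. Statement $(ii)$ holds under MA$+\neg$CH by Proposition~\ref{easy} and the theorem of Weiss.
\end{proof}

Theorems~\ref{main} and~\ref{indep} leave the following question open.

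\begin{problem}\label{pZFC}
Is there a non-compact Banaschewski space in ZFC? Is there one under CH?
\end{problem}

\begin{remark}
Any such example must meet a strong restriction. Let $\kappa$ be an infinite regular cardinal and $(x_\alpha)_{\alpha<\kappa}$ a free sequence in a Banaschewski space. The sets $F_\alpha=\cl\{x_\beta\mid\beta\geq\alpha\}$ are clopen in $F_0$. If their intersection were empty, we could add to $F_0$ a point $p$ with basic neighborhoods $\{p\}\cup F_\alpha$ and obtain a regular space in which $F_0$ is not closed. Hence the sequence has a complete accumulation point. We do not know any ZFC example of a non-compact regular space in which every free sequence of infinite regular length has a complete accumulation point.
\end{remark}

\end{document}
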